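\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{case}{Case}
\newcommand{\sat}{\mathrm{sat}^*}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{\Large\textbf{SATURATION FOR PARALLEL SUMS OF POSETS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite poset $\cP$, the saturation number $\sat(n,\cP)$ is the least size of a family of subsets of $[n]$ that is maximal subject to having no induced copy of $\cP$. It is conjectured that this number is $O(n)$ for every $\cP$. The general bounds known so far are polynomials whose degree grows with the poset.

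We prove the conjecture for a large class of parallel sums (disjoint unions), in which the individual components may be arbitrarily complicated. We show that $\sat(n,\cQ_1+\cQ_2+\cR)=O(n)$ for every connected poset $\cR$, provided that each of $\cQ_1$ and $\cQ_2$ is either tall or spread out in comparison with $\cR$. In particular, the conjecture holds for every poset with at least $4d+35$ components, one of which has dimension at most $d$ (for any $d\geq2$), and for every poset in which two components are more than twice as tall as a third. It also holds for every poset with an isolated point.
\end{abstract}

\section{Introduction}
All posets in this paper are finite, all copies are induced, and families of sets are ordered by inclusion. A family $\cF$ of subsets of $[n]$ is \textit{$\cP$-free} if it has no copy of the poset $\cP$. It is \textit{$\cP$-saturated} if, in addition, no larger family of subsets of $[n]$ is $\cP$-free. We write $\sat(n,\cP)$ for the least size of a $\cP$-saturated family.

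The study of this parameter began with Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{ferrara}. Its slowest unbounded growth is now understood. Freschi, Piga, Sharifzadeh and Treglown \cite{freschi}, improving on Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{keszegh}, showed that an unbounded saturation number is $\Omega(\sqrt n)$. Ivan and Jaffe \cite{false} recently found a poset for which this is the true order. At the other end, the main problem is the following (see \cite{poly, gluing, false}).

\begin{conjecture}\label{conj}
Every poset $\cP$ satisfies $\sat(n,\cP)=O(n)$.
\end{conjecture}

Bastide, Groenland, Ivan and Johnston \cite{poly} proved a polynomial upper bound. Its degree is at most $|\cP|-1$, by results of Bastide, Hodor, La and Trotter \cite{cube} and of Fl\'idr, Ivan and Jaffe \cite{optimal}.

A natural way to approach Conjecture~\ref{conj} is through the two basic sums of posets. For linear sums, Ivan and Jaffe \cite{sums} proved it for complete multipartite posets. They also gave a linear lower bound whenever one summand is an antichain of size at least two. The \textit{parallel sum} $\cP+\cQ$ consists of disjoint copies of $\cP$ and $\cQ$ with no relations between them, and it is singled out in \cite{false} as the more difficult operation. Here the conjecture is known for antichains \cite{ferrara} and for various unions of chains \cite{keszegh}. It is also known for the sum of a single point and a poset with a least and a greatest element \cite{gluing}.

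In this paper we prove Conjecture~\ref{conj} for parallel sums whose components can have any internal structure. To state the result, recall that the \textit{standard example} $\cS_k$ has elements $a_1,\dots,a_k,b_1,\dots,b_k$, and its only relations are $a_i<b_j$ for $i\neq j$. For $k\geq3$ it has dimension $k$, so a poset of dimension at most $d$ is $\cS_{d+1}$-free when $d\geq2$.

Fix a connected poset $\cR$, and an integer $d\geq2$ such that $\cR$ is $\cS_{d+1}$-free. A \textit{piece} is a connected poset that does not embed in any proper subposet of $\cR$. For instance, every connected poset with at least $|\cR|$ elements is a piece. We call a poset $\cQ$ \textit{rich} (with respect to $\cR$ and $d$) if at least one of the following holds.
\begin{itemize}
\item The height of $\cQ$ is more than twice the height of $\cR$.
\item $\cQ$ contains a parallel sum of $2d+17$ pieces.
\end{itemize}

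\begin{theorem}\label{main}
Let $\cR$ be a connected poset, and let $\cQ_1$ and $\cQ_2$ be rich. Then
$$\sat(n,\cQ_1+\cQ_2+\cR)=O(n).$$
\end{theorem}

Richness is inherited by every poset that contains a rich one, and $\cR$ is arbitrary. In particular, nothing needs to be known about the saturation numbers of the three summands.

\begin{corollary}\label{cor}
Conjecture~\ref{conj} holds for $\cP$ in each of the following cases.
\begin{enumerate}
\item[(a)] For some $d\geq2$, the poset $\cP$ has at least $4d+35$ components, and one of them is $\cS_{d+1}$-free.
\item[(b)] Two components of $\cP$ have height more than twice that of a third component.
\end{enumerate}
\end{corollary}

Thus the conjecture holds for every poset with at least $43$ components, one of which has dimension at most two. It holds for the parallel sum of sufficiently many copies of any poset. For each $k$, it holds for all but finitely many of the posets whose components have at most $k$ elements. The order of growth cannot be improved in general, since antichains have linear saturation number \cite{antichain}.

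We also show that every poset with an isolated point satisfies the conjecture. So one extra point is enough to make any poset have at most linear saturation number, where three were needed in \cite{gluing}. We do not settle Conjecture~\ref{conj} itself. Our upper bounds all concern disconnected posets.

As in \cite{poly, sums}, we build a $\cP$-free family to which only a few sets can be added, and then saturate it arbitrarily. Stacking copies of a poset along a chain is an idea from \cite{gluing}. We use two such stacks, running in opposite directions, one for $\cQ_1$ and one for $\cQ_2$. To these we add many copies of $\cR$ with one point missing. These partial copies may well combine into complete copies of $\cR$. The point of the construction is that no such accidental copy is incomparable to a set from each stack at once.

The paper is organised as follows. Section 2 contains the construction, and in Section 3 we work out which of its sets are comparable. In Section 4 we bound the number of mutually incomparable accidental copies. Theorem~\ref{main} is proved in Section 5. Section 6 deduces Corollary~\ref{cor} and treats isolated points. In Section 7 we explain why the standard examples are a natural next case.

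A poset is \textit{connected} if its comparability graph is, and its \textit{height} is the number of elements in a longest chain. Two subposets are \textit{incomparable} if they are disjoint and no element of one is comparable to an element of the other. A \textit{hole} of $X\subseteq[n]$ is a point of $[n]\setminus X$. The words `before' and `after' refer to the usual order on $[n]$.

\section{The setup}
Let $\cR$, $d$, $\cQ_1$ and $\cQ_2$ be as in Theorem~\ref{main}, and let $\cP=\cQ_1+\cQ_2+\cR$. Let $r$ be the size of $\cR$ and $h$ its height, and put $\nu=2d+17$. Fix a minimal element $p$ and a maximal element $p'$ of $\cR$.

A \textit{cycle of length $\ell\geq2$} in a hypergraph consists of distinct vertices $v_1,\dots,v_\ell$ and distinct edges $e_1,\dots,e_\ell$ with $v_i,v_{i+1}\in e_i$ for all $i$, indices taken modulo $\ell$. We use the following classical result.

\begin{theorem}[Erd\H{o}s and Hajnal \cite{eh}]
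For all integers $k,g,c\geq2$ there is a finite $k$-uniform hypergraph with no cycle of length at most $g$, in which every $c$-colouring of the vertices has a monochromatic edge.
\end{theorem}

Take such a hypergraph with $k=18(r+2)$, $g=6$ and $c=8$, and call its vertex set $V$. Split each edge into $18$ disjoint sets of size $r+2$, called \textit{supports}. Label the supports of each edge with the $18$ triples in $\{\text{low},\text{high}\}\times[3]\times[3]$.

The supports also form a hypergraph with no cycle of length at most $6$. Indeed, distinct supports through a common vertex lie in distinct edges. So such a cycle would give a closed non-backtracking walk of length at most $12$ in the vertex--edge incidence graph, and hence a forbidden cycle of edges. In particular, two distinct supports share at most one vertex.

In each support $S$ we choose two \textit{base} vertices and one \textit{spare} vertex. We name the other $r-1$ vertices $v_y$, where $y$ runs over $\cR\setminus\{p'\}$ if $S$ is low, and over $\cR\setminus\{p\}$ if $S$ is high. For $x$ in the same range, let $S(x)$ consist of the two base vertices together with
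$$\{v_y:y\leq x\}\ \text{ if $S$ is low},\qquad\qquad\{v_y:y\geq x\}\ \text{ if $S$ is high}.$$

We now divide up the ground set. Let $z=|\cQ_1|+|\cQ_2|+2$ and $m=3z+3|V|$. Let $n$ be large, and put $N=\lfloor(n-2)/m\rfloor$. After the point $1$ we place consecutive \textit{blocks} $B_1,\dots,B_N$ of size $m$. The remaining points, at most $m$ in number and including $n$, lie in no block. Each block $B_a$ is cut into four consecutive intervals $L_a,H_a,M_a,K_a$:
$$\cdots\ \big|\ K_{a-1}\ \big\|\ L_a\ \big|\ H_a\ \big|\ M_a\ \big|\ K_a\ \big\|\ L_{a+1}\ \big|\ H_{a+1}\ \big|\ M_{a+1}\ \big|\ K_{a+1}\ \big\|\ \cdots$$
The \textit{zones} $L_a$, $M_a$ and $K_a$ have size $z$. The \textit{hub} $H_a$ is identified with $V\times[3]$, and $H_a^i=V\times\{i\}$ is its $i$th \textit{track}. For $A\subseteq V$ and $j\in[3]$, we write $A_{a,j}$ for the subset $A\times([3]\setminus\{j\})$ of $H_a$.

For $2\leq a\leq N-1$ and $i\in[3]$, define the \textit{heads}
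$$I_a^i=L_{a-1}\cup H_{a-1}^i\cup M_{a-1}\cup K_{a-1}\qquad\text{and}\qquad J_a^i=K_a\cup L_{a+1}\cup H_{a+1}^i\cup M_{a+1}.$$
Note that $I_a^1\cup I_a^2\cup I_a^3=B_{a-1}$. We put $J_a=J_a^1\cup J_a^2\cup J_a^3$.

Each of $\cQ_1$ and $\cQ_2$ has a copy made of non-empty proper subsets of any given zone. To see this, represent each element by its closed down-set, and add one common point to all the sets. Our family $\cF$ consists of four kinds of sets.
\begin{enumerate}
\item For each zone $K_a$, take such a copy of $\cQ_1$ in $K_a$, and add all points before $K_a$ to each of its sets. This is the \textit{left scaffold} at $K_a$.
\item For each zone $Z$ of the form $L_a$ or $M_a$, take such a copy of $\cQ_2$ in $Z$, and add all points after $Z$ to each of its sets. This is the \textit{right scaffold} at $Z$.
\item For each $2\leq a\leq N-1$ and each support $S$ with label $(\text{low},j,i)$, take the \textit{low gadget} made of the \textit{low sets} $U(x)$, for $x\in\cR\setminus\{p'\}$, where
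$$U(x)=\begin{cases}S(x)_{a,j}&\text{if }x<p',\\ S(x)_{a,j}\cup J_a^i&\text{otherwise.}\end{cases}$$
\item For each $2\leq a\leq N-1$ and each support $S$ with label $(\text{high},j,i)$, take the \textit{high gadget} made of the \textit{high sets} $[n]\setminus W(x)$, for $x\in\cR\setminus\{p\}$, where
$$W(x)=\begin{cases}S(x)_{a,j}&\text{if }x>p,\\ S(x)_{a,j}\cup I_a^i&\text{otherwise.}\end{cases}$$
\end{enumerate}
We say that these gadgets, and the sets $U(x)$ and $W(x)$, are \textit{based at $a$} and \textit{omit track $j$}. In the second line of each formula we say that the set \textit{has head $i$}.

Each low gadget is a copy of $\cR\setminus\{p'\}$, and each high gadget is a copy of $\cR\setminus\{p\}$. The numbers of gadgets and scaffolds per block do not depend on $n$, so $|\cF|=O(n)$.

\section{Preliminary lemmas}
The points $1$ and $n$ distinguish the four kinds of sets. Low sets contain neither of them, and high sets contain both. Sets of left scaffolds contain only $1$, and sets of right scaffolds contain only $n$. Also, each of the sets $U(x)$ and $W(x)$ either contains a given zone or is disjoint from it.

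\begin{lemma}\label{gadgets}
Two different low gadgets are incomparable, and so are two different high gadgets. A low set $U$ and a high set $[n]\setminus W$ are comparable if and only if $U\cap W=\emptyset$.
\end{lemma}
\begin{proof}
Suppose that $U\subseteq U'$ are low sets, with $U$ based at $a$. Then $U'$ meets two tracks of $H_a$. No head does this, so $U'$ is also based at $a$. The support of $U'$ therefore contains both base vertices of the support of $U$. Hence the two supports coincide, and so do the two gadgets. The same argument applies to the sets $W(x)$. The last statement holds because a high set is never contained in a low set.
\end{proof}

\begin{lemma}\label{scaffolds}
Let $Y$ belong to a scaffold at the zone $Z$, let $U$ be a low set, and let $[n]\setminus W$ be a high set.
\begin{enumerate}
\item[(i)] If the scaffold is a left one, then $Y$ is comparable to $U$ exactly when $U$ lies before $Z$. It is comparable to $[n]\setminus W$ exactly when $W$ lies after $Z$.
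\item[(ii)] If the scaffold is a right one, then the same holds with `before' and `after' exchanged.
\item[(iii)] Sets from two different left scaffolds are comparable, and so are sets from two different right scaffolds. Every left scaffold is incomparable to every right scaffold.
\end{enumerate}
In particular, a member of $\cF$ outside a scaffold is comparable to all of that scaffold or to none of it.
\end{lemma}
\begin{proof}
By looking at the points $1$ and $n$, the only possible relations in (i) are $U\subseteq Y$ and $Y\cap W=\emptyset$. The set $Y$ contains everything before $Z$, nothing after $Z$, and a non-empty proper part of $Z$. Each of $U$ and $W$ contains all or none of $Z$, so (i) follows. Part (ii) is symmetric, and (iii) is immediate from the construction.
\end{proof}

The next lemma is the reason for using two stacks, and for the order of the intervals inside a block.

\begin{lemma}\label{pure}
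Let $Y_1$ belong to a left scaffold and $Y_2$ to a right scaffold. If a low set and a high set are both incomparable to $Y_1$ and to $Y_2$, then they are incomparable to each other.
\end{lemma}
\begin{proof}
Let the two scaffolds be at $K_s$ and at $Z$, respectively. Let the low set be $U$, based at $a$, and let the high set be $[n]\setminus W$, based at $b$.

By Lemma~\ref{scaffolds}(ii), the set $U$ has a point in or before $Z$. Its first point is in $H_a$, so $Z$ lies after $H_a$. Similarly $W$ has a point in or after $Z$, and its last point is in $H_b$, so $Z$ lies before $H_b$. Hence $a<b$.

By Lemma~\ref{scaffolds}(i), the set $U$ has a point in or after $K_s$. Since $U$ lies before $K_{a+1}$, we get $s\leq a$. Similarly $W$ has a point in or before $K_s$. Since $W\subseteq B_{b-1}\cup B_b$, we get $s\geq b-1$.

It follows that $s=a=b-1$. So $U$ has a point after $H_a$, and $W$ has a point before $H_{a+1}$. Both sets therefore have heads, and both heads contain $K_a$. Thus $U\cap W\neq\emptyset$, and Lemma~\ref{gadgets} finishes the proof.
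\end{proof}

\section{Further analysis of the gadgets}
We now bound the number of mutually incomparable pairs that each consist of a low set below a high set. This is a question about cross-intersecting set pairs, as in Bollob\'as's inequality \cite{bollobas}. The absence of short cycles gives a bound that depends only on $d$. We start with pairs inside a single hub.

\begin{lemma}\label{onehub}
For $1\leq l\leq t$, let $A_l=S_l(x_l)$ and $C_l=T_l(y_l)$, where $S_l$ is a low support and $T_l$ is a high support. If $A_l\cap C_k=\emptyset$ holds exactly when $l=k$, then $t\leq2d$.
\end{lemma}
\begin{proof}
We first show that no support occurs more than $d$ times. Suppose that $S_1=\dots=S_u=S$, where $u\geq3$. For each $k\leq u$, the support $T_k$ shares at most one vertex with $S$. The set $C_k$ meets $A_l$ for every $l\leq u$ other than $k$. So there is exactly one common vertex, and it lies in $C_k$ and in all these sets $A_l$. It does not lie in $A_k$, so it is not a base vertex. It is therefore $v_{q_k}$ for some $q_k\in\cR$.

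Thus, for $k,l\leq u$, we have $q_k\leq x_l$ if and only if $k\neq l$. These elements form a copy of $\cS_u$. Indeed, $q_k\leq q_l$ with $k\neq l$ would give $q_k\leq x_k$, and $x_k\leq x_l$ with $k\neq l$ would give $q_l\leq x_l$. Also, $x_k\leq q_l$ would give $q_i\leq x_k\leq q_l\leq x_i$ for any $i\notin\{k,l\}$. Hence $u\leq d$. The argument for high supports is dual.

Regard the pairs $(S_l,T_l)$ as the edges of a bipartite multigraph. Its maximum degree is at most $d$, so by K\H{o}nig's theorem its edges split into $d$ matchings. Suppose that $t>2d$. Then we may assume that $S_1,S_2,S_3,T_1,T_2,T_3$ are all distinct.

For distinct $l,k\in[3]$, choose $w_{lk}\in A_l\cap C_k$, and consider the cyclic sequence
$$S_1,\ w_{12},\ T_2,\ w_{32},\ S_3,\ w_{31},\ T_1,\ w_{21},\ S_2,\ w_{23},\ T_3,\ w_{13}.$$
Since $A_l\cap C_l=\emptyset$, a vertex with first index $l$ differs from every vertex with second index $l$. So two of the six vertices can coincide only if they are consecutive, and no three coincide. Whenever two coincide, merge them and delete the support between them. What remains is a cycle of supports of length between $3$ and $6$, a contradiction.
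\end{proof}

\begin{lemma}\label{matching}
Let $U_1,\dots,U_t$ be low sets, and let $[n]\setminus W_1,\dots,[n]\setminus W_t$ be high sets. If $U_l\cap W_k=\emptyset$ holds exactly when $l=k$, then $t\leq\nu$.
\end{lemma}
\begin{proof}
Let $U_l$ be based at $a_l$ and $W_l$ at $b_l$, and put $\delta_l=b_l-a_l$. We have $U_l\subseteq B_{a_l}\cup B_{a_l+1}$ and $W_k\subseteq B_{b_k-1}\cup B_{b_k}$. Therefore
\begin{equation}\label{offset}
0\leq b_k-a_l\leq2\qquad\text{for all }k\neq l.
\end{equation}
In particular $0\leq\delta_k+\delta_l\leq4$ for $k\neq l$. So at most one index has $\delta_l<0$, and at most one has $\delta_l>2$. We count the other indices according to the value of $\delta_l$.

\begin{case} $\delta_l=0$. \end{case}
\noindent By \eqref{offset}, all these sets are based at the same $a$, and they can meet only inside $H_a$. Any two $2$-element subsets of $[3]$ intersect. So two of the sets meet exactly when the corresponding subsets of $V$ do. By Lemma~\ref{onehub}, there are at most $2d$ such indices.

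\begin{case} $\delta_l=1$. \end{case}
\noindent By \eqref{offset}, $a_l$ takes at most two values. Fix one of them, say $a$. A low set $U$ based at $a$ meets a set $W$ based at $a+1$ exactly when both have heads, or one of them has head $i$ and the other does not omit track $i$.

Since $U_l\cap W_l=\emptyset$, the pair $(U_l,W_l)$ is of one of seven kinds:
\begin{itemize}
\item neither set has a head;
\item for some $i\in[3]$, only $U_l$ has a head, this is head $i$, and $W_l$ omits track $i$;
\item for some $i\in[3]$, only $W_l$ has a head, this is head $i$, and $U_l$ omits track $i$.
\end{itemize}
Two pairs of the same kind would give $U_l\cap W_k=\emptyset$ with $k\neq l$. So there are at most $14$ such indices.

\begin{case} $\delta_l=2$. \end{case}
\noindent By \eqref{offset}, all these indices have the same value $a_l=a$. A low set based at $a$ meets a set $W$ based at $a+2$ exactly when both have heads. If there were two such indices, then all four sets would have heads, and $U_l$ would meet $W_l$. So there is at most one.

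\medskip
Altogether, $t\leq2+2d+14+1=\nu$.
\end{proof}

\section{Proof of the main result}
We must show that $\cF$ is $\cP$-free, and that only $O(n)$ sets can be added to it.

\begin{lemma}\label{free}
The family $\cF$ is $\cP$-free.
\end{lemma}
\begin{proof}
Give a piece weight $\nu$ if its height exceeds $2h$, and weight $1$ otherwise. For a poset $\cQ$, let $w(\cQ)$ be the largest total weight of a collection of pairwise incomparable pieces in $\cQ$.

A chain with $2h+1$ elements is a piece, so richness gives $w(\cQ_1)\geq\nu$ and $w(\cQ_2)\geq\nu$. The poset $\cR$ is itself a piece, so $w(\cP)\geq w(\cQ_1)+w(\cQ_2)+1$. It is therefore enough to show that $w(\cF)\leq w(\cQ_1)+w(\cQ_2)$.

Take a collection of pairwise incomparable pieces in $\cF$. We claim that those which meet a left scaffold have total weight at most $w(\cQ_1)$. If there is only one such piece, then its weight is at most $\nu\leq w(\cQ_1)$.

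Suppose that there are at least two. By Lemma~\ref{scaffolds}(iii), they all meet one and the same left scaffold. If one of them is not contained in this scaffold, then, being connected, it has a member outside the scaffold that is comparable to a member inside. By Lemma~\ref{scaffolds}, that member is comparable to the whole scaffold, and hence to a member of another piece. This is impossible. So all these pieces lie in a single copy of $\cQ_1$, which proves the claim. In the same way, the pieces that meet a right scaffold have total weight at most $w(\cQ_2)$.

Call the remaining pieces \textit{accidental}. They consist of low and high sets. By Lemma~\ref{gadgets}, a chain of such sets meets at most two gadgets, so every accidental piece has weight $1$. A piece cannot lie inside one gadget. So, by Lemma~\ref{gadgets} again, every accidental piece contains a low set and a high set that are comparable. By Lemma~\ref{matching}, there are at most $\nu$ accidental pieces.

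If the collection meets both a left and a right scaffold, then Lemma~\ref{pure} shows that there are no accidental pieces. The total weight is then at most $w(\cQ_1)+w(\cQ_2)$. Otherwise the total weight is at most $\max\{w(\cQ_1),w(\cQ_2)\}+\nu$, which is also at most $w(\cQ_1)+w(\cQ_2)$.
\end{proof}

Given $X\subseteq[n]$, we call the hub $H_a$ \textit{dense} if $e_{a,j}\subseteq X$ for some edge $e$ and some $j\in[3]$. We call it \textit{sparse} if $e_{a,j}\cap X=\emptyset$ for some $e$ and $j$.

Every hub is dense or sparse, and possibly both. Indeed, colour each $v\in V$ by the set of $i\in[3]$ for which the point $(v,i)$ of $H_a$ lies in $X$. There are $8$ colours, so some edge is monochromatic. Its colour has either at least two elements or at most one.

\begin{lemma}\label{complete}
Let $X\notin\cF$ and $2\leq a\leq N-1$. Then $\cF\cup\{X\}$ contains a copy of $\cP$ in each of the following situations.
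\begin{enumerate}
\item[(i)] The hub $H_a$ is sparse, and $X$ has a point in $B_{a-1}$ and a point after $B_a$.
\item[(ii)] The hub $H_a$ is dense, and $X$ has a hole in $J_a$ and a hole before $B_{a-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $e$ and $j$ with $e_{a,j}\cap X=\emptyset$, and choose $i$ such that $X$ meets $I_a^i$. Consider the gadget based at $a$ whose support is the subset of $e$ labelled $(\text{high},j,i)$. By the choice of $i$, we have $X\cap W(x)=\emptyset$ exactly when $x>p$. The spare vertex shows that no set of the gadget is contained in $X$. Hence the gadget and $X$ form a copy of $\cR$, with $X$ in the role of $p$.

Now take the left scaffold at $K_a$ and the right scaffold at $L_a$. Each $W(x)$ meets $H_a$, so by Lemma~\ref{scaffolds} the gadget and the two scaffolds are pairwise incomparable. Every set of either scaffold contains $H_a$, where $X$ has a hole, so no such set is contained in $X$. The point of $X$ after $B_a$ lies in no set of the left scaffold, and the point of $X$ in $B_{a-1}$ lies in no set of the right scaffold. So $X$ is incomparable to both scaffolds, and we have a copy of $\cP$.

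(ii) Choose $e$ and $j$ with $e_{a,j}\subseteq X$, and choose $i$ such that $X$ has a hole in $J_a^i$. Consider the gadget based at $a$ whose support is the subset of $e$ labelled $(\text{low},j,i)$. We have $U(x)\subseteq X$ exactly when $x<p'$, and the spare vertex shows that $X\not\subseteq U(x)$ for all $x$. Hence we get a copy of $\cR$, with $X$ in the role of $p'$.

This time take the left scaffold at $K_{a-1}$ and the right scaffold at $M_a$. As before, the gadget and the two scaffolds are pairwise incomparable. Every set of either scaffold avoids $H_a$, which $X$ meets. Every set of the left scaffold contains the hole of $X$ before $B_{a-1}$, and every set of the right scaffold contains the hole of $X$ in $J_a$. So we again have a copy of $\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{free}, we can extend $\cF$ to a $\cP$-saturated family. Since $|\cF|=O(n)$, it is enough to show that there are $O(n)$ sets $X\notin\cF$ for which $\cF\cup\{X\}$ is $\cP$-free.

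Let $X$ be such a set, and let $\Omega=B_1\cup\dots\cup B_{N-1}$. At most $2m+1$ points lie outside $\Omega$. So only a bounded number of sets contain $\Omega$ or avoid it, and we may assume that $X$ does neither. Let $a_0$ and $a_1$ be the least and greatest indices of blocks in $\Omega$ that contain a point of $X$. Define $b_0$ and $b_1$ in the same way for holes of $X$.

Suppose that $a_0<a<a_1$ and that $X$ meets $B_{a-1}$. By Lemma~\ref{complete}(i), the hub $H_a$ is not sparse. It is therefore dense, and in particular $X$ meets $B_a$. By induction,
\begin{equation}\label{dense}
H_a\text{ is dense whenever }a_0<a<a_1.
\end{equation}

Suppose next that $b_0+2\leq a\leq N-1$ and that $X$ has a hole in $J_a$. By Lemma~\ref{complete}(ii), the hub $H_a$ is not dense. So $X$ has a hole in $H_a$, which is a subset of $J_{a-1}$. If $b_1\geq b_0+3$, then a hole in $B_{b_1}$ lies in $J_{b_1}$ or in $J_{b_1-1}$. By downward induction,
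\begin{equation}\label{notdense}
H_a\text{ is not dense whenever }b_0+2\leq a<b_1.
\end{equation}

Put $s=\max\{a_0,b_0\}$. If $\min\{a_1,b_1\}>s+2$, then $a=s+2$ satisfies both \eqref{dense} and \eqref{notdense}, which is absurd. Hence $\min\{a_1,b_1\}\leq s+2$.

It follows that $X$ contains either all or none of the points of $\Omega$ before $B_s$, and either all or none of the points of $\Omega$ after $B_{s+2}$. So $X$ is determined by $s$, by these two choices, and by its intersection with three blocks and with $[n]\setminus\Omega$. This leaves at most $4N\cdot2^{5m+1}=O(n)$ possibilities, as required.
\end{proof}

\section{Saturation for posets with many components or an isolated point}
\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Among the $\cS_{d+1}$-free components of $\cP$, let $\cR$ be one of least size. If a component embedded in a proper subposet of $\cR$, then it would be $\cS_{d+1}$-free and smaller than $\cR$. So every component is a piece. Divide the components other than $\cR$ into two groups, each with at least $2d+17$ members. The parallel sums of the two groups are rich, and Theorem~\ref{main} applies.

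(b) Let $\cR$ be the short component, and take $d=\max\{2,|\cR|\}$. Let $\cQ_1$ be one of the two tall components, and let $\cQ_2$ be the sum of all the remaining components. Both are rich, and Theorem~\ref{main} applies.
\end{proof}

When $\cR$ is a single point, no gadgets are needed and one stack is enough. The following extends the theorem on special posets in \cite{gluing}, where $\cQ$ must have a least and a greatest element.

\begin{proposition}
Let $\cQ$ be any non-empty poset, and let $\bullet$ be the one-point poset. Then $\sat(n,\cQ+\bullet)=O(n)$.
\end{proposition}
\begin{proof}
Cut $[n]$ into consecutive intervals $Z_1,\dots,Z_N$, each of size between $|\cQ|+2$ and $2|\cQ|+4$. For each $a$, take a copy of $\cQ$ made of non-empty proper subsets of $Z_a$, and add all points before $Z_a$ to each of its sets. Let $\cF$ be the union of these $N$ copies.

Sets from different copies are comparable. The incomparability graph of $\cQ+\bullet$ is connected, so a copy of it in $\cF$ would lie inside one copy of $\cQ$, which is too small. Hence $\cF$ is $(\cQ+\bullet)$-free.

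If $X$ has a hole before $Z_a$ and a point after $Z_a$, then it is incomparable to the $a$th copy of $\cQ$, and so it cannot be added. Every other set $X\neq[n]$ contains all the intervals before the one holding its first hole, and avoids all the intervals after the next one. There are $O(n)$ such sets, so every saturated family containing $\cF$ has size $O(n)$.
\end{proof}

\section{Further remarks}
The disconnected posets left open include general posets with two components, and those with a few components of similar height. Two components are out of reach of our argument as it stands, because Lemma~\ref{pure} needs both stacks. The dependence on $d$ in Corollary~\ref{cor}(a) enters only through Lemma~\ref{onehub}, and it would be interesting to remove it.

For connected posets, the standard examples appear to be a good test of Conjecture~\ref{conj}. The following observation shows that the layer-by-layer construction of \cite{poly} cannot give a linear bound for them, whatever choices are made in it.

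\begin{proposition}
Let $k\geq3$. If an $\cS_k$-saturated family contains all the singletons, then it contains every set of size at most $k-2$.
\end{proposition}
\begin{proof}
Suppose that $|X|\leq k-2$ and that $X$ is not in the family. Adding $X$ creates a copy of $\cS_k$, say with sets $A_i\subset C_j$ for $i\neq j$. We may assume that $X=C_1$ or $X=A_1$.

If $X=C_1$, choose a point of $A_i\setminus C_i$ for each $i\geq2$. These are $k-1$ distinct points of $X$, a contradiction.

If $X=A_1$, choose $x\in X\setminus C_1$. The singleton $\{x\}$ is strictly contained in $C_2,\dots,C_k$, and it is incomparable to $C_1,A_2,\dots,A_k$. Replacing $X$ by $\{x\}$ gives a copy of $\cS_k$ inside the family, again a contradiction.
\end{proof}

By Corollary~\ref{cor}, the parallel sum of $4k+35$ copies of $\cS_k$ has saturation number $O(n)$. We do not know whether the same is true of a single copy of $\cS_4$.

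\end{document}
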